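\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\ve{\varepsilon}
\def\p{\partial}
\def\pb{\bar\partial}
\def\cF{\mathcal F}
\def\cR{\mathcal R}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\def\cS{\mathcal S}
\def\sN{\mathsf N}
\def\sL{\mathsf L}
\def\T{\mathbb T}
\def\re{\operatorname{Re}}
\def\cn{\cdot\nabla}
\def\nc{\nabla\cdot}

\begin{document}

\title[Sharp time scale for the rapidly rotating Euler equations]
{The sharp time scale of Sobolev bounds for\\
the rapidly rotating shallow-water and Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the rotating shallow-water and isentropic Euler equations on the
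two-dimensional torus, with Rossby number $\tau$, Froude number $\sigma\le1$ and
general data in $H^m$, $m>5$. Cheng and Tadmor proved that smooth solutions
persist for $t\lesssim\ln(\delta^{-1})$ when $\delta=\tau/\sigma^2\ll1$. We
prove that they persist, and stay bounded in $H^{m-2}$, for
$t\lesssim\ve^{-1}\ln(\ve^{-1})$, assuming only that
$\ve=\tau/\sigma\le\delta$ is small. The time scale of this bound is optimal
throughout the range $\sigma\le1$. Approximate periodicity lasts for a time of
order $\delta^{-1}$, after which a linear Schr\"odinger equation modulates the
inertial oscillations. For the ideal gas with variable entropy, by contrast, we
show that the logarithmic time scale of the Cheng--Tadmor estimate cannot be
improved.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of main results}

Rotation works against the formation of shocks in two-dimensional compressible
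flow. Without pressure it can prevent them altogether: Liu and Tadmor
\cite{LT04} showed that sub-critical data launch global smooth solutions,
periodic in time. When pressure is present but weaker than rotation, Cheng and
Tadmor \cite{CT08} showed that the solution stays smooth, and close to a
periodic flow, for a time logarithmic in the ratio of the two forces. The
purpose of this paper is to find how long rotation really keeps the solution
bounded.

We work on $\T^2=(\mathbb R/2\pi\mathbb Z)^2$ with the nondimensional system
\begin{subequations}\label{sys}
\begin{align}
\p_th+u\cn h+\Big(\frac1\sigma+h\Big)\nc u&=0,\\
\p_tu+u\cn u+\frac1{\sigma^2\rho}\nabla P(\rho)-\frac1\tau Ju&=0,
\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{align}
\end{subequations}
Here $u$ is the velocity, $\rho=1+\sigma h$ the total height or density, $\tau$
the Rossby number and $\sigma$ the Froude or Mach number. The pressure $P$ is
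any smooth function on $(0,\infty)$ with $P'>0$. The rotating shallow-water
(RSW) equations have $P=\rho^2/2$, and isentropic gases have $P=A\rho^\gamma$.
As in \cite{CT08}, we assume $\sigma\le1$ and take data in
\[
\cD:=\big\{(h_0,u_0):\ \|(h_0,u_0)\|_{H^m}\le M_0,\quad
1+\sigma h_0\ge\alpha_0\big\},
\]
where the integer $m>5$ and the numbers $M_0>0$, $\alpha_0\in(0,1)$ are fixed.
The data need not be small or balanced. Two ratios will appear,
\[
\delta:=\frac{\tau}{\sigma^2},\qquad \ve:=\frac\tau\sigma=\sigma\delta\le\delta .
\]
The main result of \cite[Theorem 4.1]{CT08} is that, for sub-critical data, the
symmetrized RSW solution lies within
$e^{Ct}\delta/(1-e^{Ct}\delta)$ of a $2\pi\tau$-periodic flow in $H^{m-3}$. This
gives a life span $\gtrsim\ln(\delta^{-1})$.

We show in Theorem \ref{thm:main} that if $\ve$ is small, then every solution
with data in $\cD$ satisfies
\begin{equation}\label{intro}
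\|(h,u)(t)\|_{H^{m-2}}\le C,\quad \|(h,u)(t)\|_{H^m}\le Ce^{C\ve t}
\quad\text{for }\ t\le\frac\kappa\ve\ln\frac1\ve ,
\end{equation}
with $\kappa>0$. Thus $\ln(\delta^{-1})$ is replaced by
$(\sigma\delta)^{-1}\ln\big((\sigma\delta)^{-1}\big)$, and $\delta$ itself need
not be small. Sub-criticality is automatic, since $\tau\le\ve$. Theorem
\ref{thm:sharp} is the converse: for every $\sigma\le1$ and small $\ve$, some
data in $\cD$ reach size $\ve^{-1}$ in $H^{m-2}$ by time
$C\ve^{-1}\ln(\ve^{-1})$. Hence both the time scale and the rate $\ve$ in
\eqref{intro} are optimal up to constants. This converse concerns the growth of
norms. We do not prove that the solutions break down, and an upper bound on the
life span itself remains open.

The proof of \eqref{intro} has two steps. In Section \ref{sec:av} we average
over the inertial period to second order. This produces quantities which control
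the $H^{m-2}$ norm and drift at the rate $\ve^2$, at the cost of derivatives. In
Section \ref{sec:en} we recover the derivatives with a modified $H^m$ energy
which grows at the rate $\ve$. The main difficulty there is a small divisor,
caused by the near resonance between the inertial oscillation and long
inertia-gravity waves.

The averaging also describes the solution. By Theorem \ref{thm:per}, for
$t\le\ve^{-1}$ it lies within $C(\ve+\delta t)$ of the periodic flow
$(h_0,e^{tJ/\tau}u_0)$. The linear growth of this error is genuine: on the time
scale $\delta^{-1}$ the amplitude of the oscillation obeys a Schr\"odinger
equation.

We turn last to the ideal gas with variable entropy, for which
\cite[Theorem 4.3]{CT08} gives the same logarithmic time. Here the outcome is
the opposite. A geostrophic flow can be convectively unstable at a rate
independent of the rotation, and Theorem \ref{thm:gas} shows that even the $H^3$
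norm can become large by time $C\ln(\delta^{-1})$.

To our knowledge, the time scale of \cite{CT08} had not been improved for
general data. For small data on $\mathbb R^2$ with constant potential vorticity,
Cheng and Xie \cite{CX11} obtained global solutions from Klein--Gordon
dispersion. Large data can break down \cite{CQX18}. The quasi-geostrophic limit
$\tau\sim\sigma\to0$ was treated by Embid and Majda \cite{EM96}. Singular limits
with two independent small parameters are studied on time intervals of order one
in \cite{CJS18,DDM26}. Among related plasma models, Zheng \cite{Zh19} treats
small irrotational flows on a large torus, and Ionescu and Lie \cite{IL18}
obtain in $\mathbb R^3$ a life span inversely proportional to the vorticity. In
our setting there is no dispersive decay, and for $\sigma\sim1$ the density and
the potential vorticity vary by order one.

Several of our tools have well-known antecedents. Section \ref{sec:en} follows
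the normal form idea of Shatah \cite{Sh85}, in the modified energy form of
\cite{HITW15}. Schr\"odinger equations for near-inertial oscillations were
derived formally by Young and Ben Jelloul \cite{YB97}, and for shallow water in
\cite{RZB01,HI13}; see also \cite{TSB17}. Our contribution on this point is the
error estimate. Growth near a hyperbolic stagnation point is a classical
mechanism for the incompressible Euler equations, see e.g.\ \cite{De15}. A
convective instability of thermal shallow water is described in \cite{GLZD17},
and our passage from linear to nonlinear instability follows \cite{GS95}.

\section{First step -- averaging over the inertial period}\label{sec:av}

Define $c$, $\beta$, the enthalpy $H$ and the normalized height $p$ by
\[
c:=\sqrt{P'(\rho)},\quad \beta:=\frac{\rho c'(\rho)}c,\quad
H'(\rho)=\frac{c^2}\rho,\quad p:=\frac1\sigma\int_1^\rho\frac{c(s)}s\,ds .
\]
For $U:=(p,u)$, the system \eqref{sys} takes the symmetric form
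\begin{equation}\label{sym}
\p_tU=\frac1\tau(0,Ju)-u\cn U-\frac c\sigma\cA(\nabla)U,\qquad
\cA(\nabla)U:=(\nc u,\nabla p).
\end{equation}
We use the standard local theory \cite{Ka75,Ma84}. Data in $H^j$, $j\ge3$, with
$\rho_0>0$ have a unique solution in $C([0,T^*);H^j)$. It continues as long as it
is bounded in $W^{1,\infty}$ and $\rho$ stays in a compact subset of
$(0,\infty)$.

We also need two classical identities. The potential vorticity is transported,
\begin{equation}\label{pv}
(\p_t+u\cn)q=0,\qquad q:=\frac{1+\tau\zeta}\rho,\qquad
\zeta:=\p_1u_2-\p_2u_1 .
\end{equation}
Next, let $\Pi'=H$ and
$f(\rho|\tilde\rho):=f(\rho)-f(\tilde\rho)-f'(\tilde\rho)(\rho-\tilde\rho)$. The
relative energy \cite{Da79} of two solutions,
$\cS:=\int\frac12\rho|u-\tilde u|^2+\sigma^{-2}\Pi(\rho|\tilde\rho)$, satisfies
\begin{equation}\label{rel}
\frac{d\cS}{dt}=-\int\Big(\rho\,(u-\tilde u)\cdot(\nabla\tilde u)(u-\tilde u)
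+\sigma^{-2}P(\rho|\tilde\rho)\,\nc\tilde u\Big).
\end{equation}
The Coriolis force drops out because $J$ is skew. For densities in a compact
interval, $\cS$ is comparable to the squared $L^2$ norm of
$(h-\tilde h,u-\tilde u)$.

\medskip\noindent
\emph{Notations.} We write $\|\cdot\|_j$ for the $H^j(\T^2)$ norm,
$|\cdot|_\infty$ for the $L^\infty$ norm, and $\nabla^\perp=-J\nabla$. We always
have $\tau\le\sigma\le1$, so $\tau\le\ve\le1$. Constants never depend on $\tau$
or $\sigma$. In Sections \ref{sec:av} and \ref{sec:en}, $U$ is a smooth solution
whose density lies in a fixed compact interval $I\subset(0,\infty)$ containing
$1$. Constants may depend on $I$, $m$ and $P$, and
\[
Y:=1+\|U\|_m .
\]
By Moser's inequalities \cite{Ma84}, $\|p\|_j$ and $\|h\|_j$ are comparable.

\medskip
A \emph{polynomial} is a finite sum of terms
$\sigma^lf(\rho)\prod_i\p^{\alpha_i}U_{j_i}$, with $l\ge0$ and $f$ smooth and
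independent of $\tau,\sigma$. The \emph{total order} of a term is
$\sum|\alpha_i|$. A \emph{polynomial functional} is the integral of a
polynomial. Since $\rho$ is a smooth function of $\sigma p$, both
$\sigma^{-1}(f(\rho)-f(1))$ and $\sigma^{-1}\nabla f(\rho)$ are polynomials. For
some exponent $k_0=k_0(K)\ge1$ we have
\begin{equation}\label{poly}
\begin{aligned}
\|K\|_{m-j}&\le CY^{k_0}&&\text{for a polynomial of total order }\le j,\ j\le4,\\
|K|&\le CY^{k_0}&&\text{for a functional of total order }\le 2m .
\end{aligned}
\end{equation}
The first bound holds because $H^{m-j}$ is an algebra. For the second, integrate
by parts until every factor has order at most $m$. At most two factors then have
order $\ge m-1$, and the others lie in $L^\infty$.

Along solutions,
\[
\frac d{dt}=\frac1\tau\cR+\cF,
\]
where $\cR$ and $\cF$ are the derivations, commuting with $\nabla$, given by
$\cR U=(0,Ju)$ and $\cF U=-u\cn U-\frac c\sigma\cA(\nabla)U$. Put
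$v:=u_1+iu_2$ and $\p:=\frac12(\p_1-i\p_2)$. Then $\cR v=-iv$ and
$\cF=\cF_++\cF_-$, where
\begin{equation}\label{Fpm}
\cF_+p=-v\p p-\frac c\sigma\p v,\quad \cF_+v=-v\p v,\quad
\cF_+\bar v=-v\p\bar v-\frac{2c}\sigma\p p,
\end{equation}
and $\cF_-\bar K:=\overline{\cF_+K}$. Note that $\cF_+\rho=-\p(\rho v)$ and
$\frac c\sigma\p p=\sigma^{-2}\p H$. The operators $\sigma\cF_\pm$ map
polynomials to polynomials and raise the total order by at most one. We say that
$K$ has \emph{charge} $k$ if $\cR K=-ikK$. By \eqref{Fpm}, $\cF_\pm$ changes the
charge by $\pm1$.

\begin{lemma}\label{lem:nf}
Let $K$ be a polynomial or a polynomial functional of charge $k$, and set
\[
K^\flat:=K-i\tau(\cF_+-\cF_-)K,\qquad
K^\sharp:=K^\flat-\tfrac{\tau^2}2(\cF_+^2+\cF_-^2)K .
\]
Then
\begin{subequations}
\begin{align}
\Big(\frac d{dt}+\frac{ik}\tau\Big)K^\flat&=-i\tau\cF(\cF_+-\cF_-)K,\label{nf1}\\
\Big(\frac d{dt}+\frac{ik}\tau\Big)K^\sharp&=i\tau[\cF_+,\cF_-]K
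-\tfrac{\tau^2}2\cF(\cF_+^2+\cF_-^2)K.\label{nf2}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
On a term of charge $k+j$, the operator on the left acts as $\cF-ij/\tau$. This
gives \eqref{nf1}. For \eqref{nf2} use also
$\cF(\cF_+-\cF_-)=\cF_+^2-\cF_-^2-[\cF_+,\cF_-]$.
\end{proof}

The slow dynamics is therefore given by the commutator. It turns out to freeze
the density and to be linear in $v$. With
$\{f,g\}:=\p_1f\p_2g-\p_2f\p_1g$, define
\begin{equation}\label{L}
L_\rho f:=-\frac1\rho\Big(\nc(\rho c^2\nabla f)+i\{4P-\rho c^2,f\}\Big).
\end{equation}
This operator is symmetric in $L^2(\rho\,dx)$. For the RSW equations,
$L_\rho f=-4\rho^{-1}\p(\rho^2\pb f)$.

\begin{lemma}\label{lem:com}
We have $[\cF_+,\cF_-]p=0$ and
$[\cF_+,\cF_-]v=-\frac1{2\sigma^2}L_\rho v$.
\end{lemma}

\begin{proof}
The function
$\cF_+\cF_-\rho=-\pb\cF_+(\rho\bar v)=\p\pb(\rho|v|^2+2\sigma^{-2}P)$ is real,
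so it equals its conjugate $\cF_-\cF_+\rho$. The commutator thus annihilates
$\rho$, and hence $p$. Next,
\begin{align*}
\cF_+\cF_-v&=(v\p\bar v+2\sigma^{-2}\p H)\pb v+\bar v\pb(v\p v)
+2\sigma^{-2}\pb(c^2\p v+v\p H),\\
\cF_-\cF_+v&=(\bar v\pb v+2\sigma^{-2}\pb H)\p v
+v\p(\bar v\pb v+2\sigma^{-2}\pb H).
\end{align*}
The terms cubic in the velocity agree, and the difference is
\[
\frac2{\sigma^2}\big(\pb(c^2\p v)+2\p H\pb v-\pb H\p v\big)
=\frac2{\sigma^2\rho}\big(\pb(\rho c^2\p v)+2\p P\pb v-2\pb P\p v\big).
\]
Now use $4\pb(f\p v)=\nc(f\nabla v)-i\{f,v\}$ and
$2\p P\pb v-2\pb P\p v=i\{P,v\}$.
\end{proof}

\begin{theorem}\label{thm:slow}
Let $n=m-2$, $c_*=c(1)$ and
\[
\cK:=\int\rho\,\bar v\,L_\rho^nv+c_*^{2n}\int|\nabla^np|^2 .
\]
There is $k_0=k_0(m)\ge1$ such that
\begin{equation}\label{slow}
\|p(t)-p(0)\|_{m-3}+|\cK(t)-\cK(0)|\le C(\ve+\ve^2t)\sup_{[0,t]}Y^{k_0}.
\end{equation}
Moreover, $\|u\|_n$ is bounded in terms of upper bounds for $\cK$, $\|p\|_n$ and
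$\|u\|_0$.
\end{theorem}

\begin{proof}
Both $p$ and $\cK$ have charge zero. The real derivation $i[\cF_+,\cF_-]$
annihilates $p$ and sends $v$ to $-\frac i{2\sigma^2}L_\rho v$. Since $L_\rho$ is
symmetric, it annihilates $\cK$ too.

We claim that $\sigma\cF_\pm^2K$ is polynomial for $K=p$ and for $K=\cK$. For
$K=p$ this follows from \eqref{Fpm}, because $\cF_+v$ and $\cF_+c$ are
polynomials. For $K=\cK$, write
\[
\cK=c_*^{2n}\cK_0+\sigma\cK_1,\qquad \cK_0=\int|\nabla^nv|^2+|\nabla^np|^2,
\]
with $\cK_1$ a polynomial functional. Up to a polynomial functional,
$\cF_+\cK_0$ equals
\[
-\frac{2c_*}\sigma\int\big(\nabla^nv\cdot\p\nabla^np
+\nabla^np\cdot\p\nabla^nv\big)=0 .
\]
So $\cF_\pm\cK$ is already a polynomial functional, and the claim follows.

By \eqref{nf2}, in both cases $\frac d{dt}K^\sharp$ is $\ve^2$ times a
polynomial expression. Its total order is at most $3$ for $p$, and at most
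$2n+3<2m$ for $\cK$. Since also $K^\sharp-K=O(\ve Y^{k_0})$, estimate
\eqref{slow} follows from \eqref{poly}.

For the last assertion, write $L_\rho=-c^2\Delta+b\cn$, where $\|c^{\pm2}\|_n$ and
$\|b\|_{n-1}$ are controlled by $\|p\|_n$. Solving for $\Delta f$ and
interpolating gives
\begin{equation}\label{ell}
C^{-1}\|f\|_{j+2}\le\|L_\rho f\|_j+\|f\|_0\le C\|f\|_{j+2},\qquad 0\le j\le n-2,
\end{equation}
with $C=C(\|p\|_n)$. Let $f=L_\rho^{\lfloor n/2\rfloor}v$. If $n$ is even, the
first term of $\cK$ is $\int\rho|f|^2$. If $n$ is odd, it is
$\int\rho\bar fL_\rho f\ge C^{-1}\|f\|_1^2-C\|f\|_0^2$. In both cases, iterating
\eqref{ell} gives $\|v\|_n^2\le C\cK+C'\|v\|_{n-1}^2$, and interpolation
finishes the proof.
\end{proof}

\section{Second step -- the modified energy}\label{sec:en}

In this section constants may also depend on an upper bound for $\|U\|_4$, which
controls $U$ in $W^{2,\infty}$. Let $\Gamma=\Delta^{m/2}$ for even $m$ and
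$\Gamma=\nabla\Delta^{(m-1)/2}$ for odd $m$. In the odd case, quadratic
expressions are summed over the two components of $\Gamma$. Set
\[
W=(r,w):=\Gamma U,\qquad \theta:=\rho c^{2m},\qquad
E_0:=\frac12\int\theta|W|^2,
\]
and let $M:=\nabla u=(\p_ju_i)_{ij}$ and $d:=\nc u$. The derivative of $E_0$ is
of size $Y^2$. We gain a factor $\ve$ by adding three corrections.

We start with the terms below top order. Call a polynomial functional
\emph{tame} if each of its terms has total order at most $2m+1$, no factor of
order above $m$, and at most one factor of order $m$. Call it \emph{odd} if it
changes sign under $u\mapsto-u$. The derivation $\cF$ turns even functionals
into odd ones.

\begin{lemma}\label{lem:tame}
If $\Phi$ is tame and odd, there is a functional $\Psi$ with
\[
\cR\Psi=-\Phi,\qquad |\Psi|+\sigma|\cF\Psi|\le CY^2 .
\]
\end{lemma}

\begin{proof}
Take $\Psi(p,u)=\frac12\int_0^\pi\Phi(p,e^{sJ}u)\,ds$. It is tame, and
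$\cR\Psi=\frac12(\Phi(p,-u)-\Phi(p,u))=-\Phi$. In $\sigma\cF\Psi$, a factor of
order $m+1$ occurs only when all other factors have order at most $m-1$, so one
integration by parts removes it. It remains to bound terms whose factors have
orders $k_i\le m$ with $\sum k_i\le2m+2$. Factors with $k_i\le2$ are bounded. If
at most two other factors remain, use the Cauchy--Schwarz inequality. Otherwise
the remaining factors satisfy $\sum(k_i-2)\le2(m-2)$. Then use H\"older's
inequality with the Gagliardo--Nirenberg inequality
\[
\|\nabla^kU\|_{L^{2/s}}\le C|\nabla^2U|_\infty^{1-s}\|U\|_m^{s},\qquad
s=\frac{k-2}{m-2}.\qedhere
\]
\end{proof}

At top order this device loses a derivative, so we work with symbols. A
\emph{symbol} $b(x,\xi)$ is a Hermitian form in $(r,w)\in\mathbb C^3$,
identified with its matrix, with $b(x,0):=0$. We put
\[
b(x,D)W:=\sum_{\xi\in\mathbb Z^2}e^{ix\cdot\xi}b(x,\xi)\widehat W(\xi),\qquad
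Q[b]:=\re\int\theta\,W\cdot b(x,D)W .
\]
Inside a symbol, the components $w_j$ and $M_{ij}$ refer to the frame
$e_1=\xi/|\xi|$, $e_2=-Je_1$. We write $z:=ir$, and a product of two amplitudes
stands for its Hermitian version. Thus $w_1z$ means $\re(w_1\bar z)$ and $z^2$
means $|z|^2$.

The first correction will absorb the small divisor. It is
\[
E_1:=\sigma\int\frac\theta c\,w\cdot\sN\phi,\qquad
\phi:=\nabla(-\Delta)^{-1}r,\qquad \sN:=\nu_1M-\nu_2JMJ,
\]
where $\nu_1=-1-2\beta$ and $\nu_2=3-2\beta$. Since $\Gamma$ contains a factor
$\Delta$, the field $\phi$ consists of derivatives of $p$ of order $m-1$. Under
$u\mapsto e^{sJ}u$, both $w$ and $\sN$ are multiplied on the left by $e^{sJ}$.
Hence $\cR E_0=\cR E_1=0$.

\begin{lemma}\label{lem:top}
We have $\frac d{dt}(E_0+E_1)=Q[G_1-G_0]+\Phi$, where $\Phi$ is tame and odd, and
\begin{align*}
G_0&:=m(M_{11}+\beta d)|W|^2-2m\beta(e_2\cn p)\,rw_2+\beta dz^2+w\cdot Mw,\\
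G_1&:=w_1\,(w\cdot\sN e_1)-z^2\,(e_1\cdot\sN e_1).
\end{align*}
\end{lemma}

\begin{proof}
Write $\equiv$ for equality modulo tame functionals. Consider integrals
$\int g\,\p^\alpha U_i\,\p^{\alpha'}U_j$ with $g=f(\rho)\p_kU_l$,
$|\alpha|+|\alpha'|=2m$ and $|\alpha|,|\alpha'|\le m+1$. When a derivative is
moved between the last two factors, the term containing $\nabla g$ is tame. A
sum of such integrals is therefore determined, modulo tame functionals, by its
principal symbol
$\sum g\re\big((i\xi)^\alpha\widehat U_i\overline{(i\xi)^{\alpha'}\widehat U_j}\big)$.
The matrices of $G_0$ and $G_1$ are real even polynomials of degree two in
$e_1$. So $Q[G_0]$ and $Q[G_1]$ are sums of this kind, and by inspection they
are odd.

From the definitions of $\theta$, $\beta$ and $p$,
\[
\cF\theta+\nc(\theta u)=-2m\beta\theta d,\quad
\frac{\nabla c}\sigma=\beta\nabla p,\quad
\frac{\nabla(\theta c)}\sigma=\big(1+(2m+1)\beta\big)\theta\nabla p .
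\]
Integration by parts gives
\begin{align*}
\cF E_0={}&\int\theta\Big(-m\beta d|W|^2+\big(1+(2m+1)\beta\big)r\,w\cn p\Big)\\
&-\int\theta\,W\cdot[\Gamma,u\cn]U
-\frac1\sigma\int\theta\,W\cdot[\Gamma,c]\cA(\nabla)U .
\end{align*}
Expand the commutators by the Leibniz rule. All terms are tame except those in
which exactly one, or all $m$, of the derivatives fall on $u$ or on $c$. Since
$\frac12\nabla_\xi|\xi|^{2m}=m|\xi|^{2m-2}\xi$,
\begin{align*}
\int\theta\,W\cdot[\Gamma,u\cn]U&\equiv
Q\big[mM_{11}|W|^2+r\,w\cn p+w\cdot Mw\big],\\
\frac1\sigma\int\theta\,W\cdot[\Gamma,c]\cA(\nabla)U&\equiv
Q\big[2m\beta(e_1\cn p)\,rw_1+\beta dz^2+\beta r\,w\cn p\big].
\end{align*}
Adding up, $\cF E_0\equiv-Q[G_0]$.

The integrand of $E_1$ has factors of orders $m$, $m-1$ and $1$, and carries a
factor $\sigma$. So the terms of $\cF E_1$ in which $\cF$ falls on
$\theta\sN/c$ are tame, and so are all commutator terms. The two transport terms
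combine into a tame term after integration by parts. The acoustic terms remain:
\[
\cF E_1\equiv-\int\theta\big(\nabla r\cdot\sN\phi
+w\cdot\sN\nabla(-\Delta)^{-1}\nc w\big)\equiv Q[G_1].
\]
Thus $\Phi:=\cF(E_0+E_1)-Q[G_1-G_0]$ is tame. It is odd because $E_0$ and $E_1$
are even.
\end{proof}

Freeze $\rho$, $\nabla p$ and $\xi$, and put $\lambda:=\ve c|\xi|$. In the fast
time $t/\tau$, the large terms of \eqref{sym} generate the system
\begin{equation}\label{frozen}
z'=\lambda w_1,\qquad w_1'=w_2-\lambda z,\qquad w_2'=-w_1,\qquad M'=JM .
\end{equation}
In particular $M_{1j}'=M_{2j}$ and $M_{2j}'=-M_{1j}$. We write $b'$ for the
derivative of a symbol along \eqref{frozen}. Call a symbol \emph{admissible} if
it is a finite sum of terms $f(\rho)\,\p_kU_l\,\chi(\lambda)\,\mathsf m(e_1)$,
where $\mathsf m$ is a matrix polynomial and $\chi$ is one of
\[
1,\qquad (3+4\lambda^2)^{-1},\qquad \lambda(3+4\lambda^2)^{-1}.
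\]

\begin{lemma}\label{lem:hom}
There is an admissible symbol $B$ with $B'=G_0-G_1$.
\end{lemma}

\begin{proof}
We have $(|W|^2)'=0$. Since $r'=-i\lambda w_1$, also $(rw_1)'=rw_2$. The first
two terms of $G_0$ are therefore the derivative of the admissible symbol
\[
B_0:=m\big(\beta(M_{12}-M_{21})-M_{21}\big)|W|^2-2m\beta(e_2\cn p)\,rw_1 .
\]
For the other two terms, let $X:=w_1w_2-\lambda w_1z$. From \eqref{frozen},
\begin{align*}
X'&=(w_2-\lambda z)^2-(1+\lambda^2)w_1^2,& X''+X&=-(3+4\lambda^2)X,\\
(w_1z)'&=w_2z+\lambda(w_1^2-z^2),& (w_1z)''+w_1z&=3\lambda w_1w_2-4\lambda^2w_1z.
\end{align*}
Hence, for numbers $f$ and $g$,
\[
S:=-\frac{4f+3g}{3+4\lambda^2}X-\frac{f+g}\lambda w_1z
\quad\text{solves}\quad S''+S=fw_1w_2+g\lambda w_1z .
\]
Let $S_1$ and $S_2$ correspond to $(f,g)=(3,2\beta-2)$ and $(-3,2\beta)$. Then
$-(f+g)$ equals $\nu_1$ and $\nu_2$ respectively. Put
\[
B_1:=M_{11}S_1+M_{21}(S_1'-w_1^2-\beta z^2)+M_{22}S_2-M_{12}(S_2'-w_2^2-\beta z^2).
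\]
Using $(w_1^2)'=2X$, $(w_2^2)'=-2w_1w_2$ and $(z^2)'=2\lambda w_1z$, we find
\[
B_1'=M_{11}(w_1^2+\beta z^2)+(M_{12}+M_{21})w_1w_2+M_{22}(w_2^2+\beta z^2)
=\beta dz^2+w\cdot Mw .
\]
All terms of $B_1$ are admissible except for
\[
B_2:=\frac z\lambda\Big(\nu_1(M_{11}w_1+M_{21}w_2)+\nu_2(M_{22}w_1-M_{12}w_2)\Big)
=\frac z\lambda\,(w\cdot\sN e_1).
\]
Since $w'=Jw-\lambda ze_1$ and $\sN'=J\sN$, we have $B_2'=G_1$. So
$B:=B_0+B_1-B_2$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:calc}
If $B$ is admissible, then $|Q[B]|\le CY^2$ and
\[
\Big|\frac d{dt}Q[B]-\frac1\tau Q[B']\Big|\le\frac C\sigma Y^2 .
\]
\end{lemma}

\begin{proof}
For any matrix function $b$, the Cauchy--Schwarz inequality gives
\[
\big|\widehat{b(x,D)W}(\eta)\big|^2\le
C\sum_\xi(1+|\eta-\xi|)^4|\widehat b(\eta-\xi,\xi)|^2|\widehat W(\xi)|^2 .
\]
Summing in $\eta$,
\begin{equation}\label{L2}
\|b(x,D)W\|_0\le C\sup_\xi\|b(\cdot,\xi)\|_2\,\|W\|_0 .
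\end{equation}
Now let $b=\theta B$. All the functions $(\lambda\p_\lambda)^j\chi$ are bounded,
so
\begin{equation}\label{symb}
\|b(\cdot,\xi)\|_3+|\xi|\,\|\nabla_\xi b(\cdot,\xi)\|_2
+\sigma\|\cF b(\cdot,\xi)\|_2\le C\qquad(\xi\ne0).
\end{equation}
This proves the first bound. By Moser's commutator estimate,
\[
\p_tW=\frac1\tau(0,Jw)-\sum_ja_j\p_jW+O_{L^2}(Y),\qquad
a_j:=u_j\mathrm{Id}+\frac c\sigma\cA_j,
\]
where $\cA(\nabla)=\sum\cA_j\p_j$. The matrices $a_j$ are symmetric, and
$\|a_j\|_3\le C/\sigma$. We have
\[
b(x,D)\circ a_j\p_j-(i\xi_jba_j)(x,D)
=\sum_{k\in\mathbb Z^2}e^{ik\cdot x}\,b_k(x,D)\,\widehat a_j(k),
\]
with $b_k=i\xi_j\big(b(x,\xi+k)-b(x,\xi)\big)$. By \eqref{symb},
$\|b_k(\cdot,\xi)\|_2\le C|k|$: this is immediate for $|\xi|\le2|k|$, and follows
from the mean value theorem otherwise. So the operator above has $L^2$ norm at
most $C\sum|k||\widehat a_j(k)|\le C/\sigma$. Likewise,
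\[
\p_j\circ a_jb(x,D)-(i\xi_ja_jb)(x,D)=\big(\p_j(a_jb)\big)(x,D)
\]
has norm at most $C/\sigma$. Finally $\p_tb=\tau^{-1}\cR b+\cF b$. Up to
$O(Y^2/\sigma)$, the derivative of $Q[B]$ is therefore $\tau^{-1}Q$ applied to
\[
\cR B+B\Omega+\Omega^*B,\qquad
\Omega:=\operatorname{diag}(0,J)-i\lambda\cA(e_1),
\]
because the scalar terms $u\cdot\xi$ cancel. This symbol is $B'$.
\end{proof}

\begin{theorem}\label{thm:en}
Suppose $\|U\|_4\le K$ on $[0,T]$. There are $\tau_0>0$ and $C_1$, depending only
on $K,I,m,P$, such that for $\tau\le\tau_0$,
\[
Y(t)\le C_1e^{C_1\ve t}\,Y(0),\qquad 0\le t\le T .
\]
\end{theorem}

\begin{proof}
Take $\Phi$, $\Psi$ and $B$ from Lemmas \ref{lem:top}, \ref{lem:tame} and
\ref{lem:hom}, and set
\[
\cE:=E_0+E_1+\tau Q[B]+\tau\Psi .
\]
By Lemma \ref{lem:calc},
\[
\frac{d\cE}{dt}=Q[G_1-G_0]+\Phi+Q[B']-\Phi+O\Big(\frac\tau\sigma Y^2\Big)
=O(\ve Y^2).
\]
Also $|\cE-E_0|\le C\|U\|_{m-1}\|U\|_m+C\tau Y^2$. Interpolate $\|U\|_{m-1}$
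between $\|U\|_4\le K$ and $\|U\|_m$. For small $\tau$ and a large constant $C$,
it follows that $\cE+C$ is comparable to $Y^2$. Now apply Gronwall's inequality.
\end{proof}

\section{Long time existence and its sharp time scale}

\subsection{The shallow-water and isentropic equations}

The two steps fit together because the low norm drifts at the rate $\ve^2$,
while the high norm grows at the rate $\ve$.

\begin{theorem}\label{thm:main}
Consider \eqref{sys} on $\T^2$ with $\sigma\le1$ and data in $\cD$. There are
positive constants $\ve_0,\kappa,C_0$, depending only on $m,M_0,\alpha_0$ and
$P$, with the following property. If $\ve=\tau/\sigma\le\ve_0$, the solution
exists in $C([0,t_\ve];H^m)$, where
\[
t_\ve:=\kappa\,\ve^{-1}\ln(\ve^{-1}).
\]
On this interval $\rho\ge\alpha_0/3$, $\|h(t)-h_0\|_{m-3}\le C_0\ve^{1/2}$, and
\[
\|(h,u)(t)\|_{m-2}\le C_0,\qquad \|(h,u)(t)\|_m\le C_0e^{C_0\ve t}.
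\]
\end{theorem}

\begin{proof}
Mollification preserves $\cD$, and by \eqref{rel} the solutions with mollified
data converge in $L^2$ as long as they are uniformly Lipschitz. So it suffices to
prove the bounds for smooth data. Let $\alpha_1\ge1$ be a common upper bound for
$\rho_0$ on $\cD$, and put $I=[\alpha_0/3,3\alpha_1]$ and $n=m-2\ge4$.

Assume that $\|U\|_n\le2K$ on $[0,T]$, where $T\le t_\ve$ and $K$ is chosen
below. If $\ve_0$ is small in terms of $K$, then $\tau|\zeta|_\infty\le\frac12$.
By \eqref{pv}, $\rho$ then changes along a trajectory by a factor of at most
$3$, so $\rho\in I$. By \eqref{rel} with $(\tilde\rho,\tilde u)=(1,0)$, the norm
$\|U\|_0$ is bounded independently of $K$.

Theorem \ref{thm:en} gives $Y(t)\le C_2e^{C_2\ve t}$ with $C_2=C_2(K)$. Choose
$\kappa=1/(4k_0C_2)$, so that $Y^{k_0}\le C_2^{k_0}\ve^{-1/4}$ on $[0,T]$. For
small $\ve_0$, estimate \eqref{slow} yields
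\[
\|p(t)-p(0)\|_{m-3}+|\cK(t)-\cK(0)|\le\ve^{1/2}.
\]
By interpolation,
\[
\|p(t)-p(0)\|_n\le\|p(t)-p(0)\|_{m-3}^{2/3}\|p(t)-p(0)\|_m^{1/3}
\le C(K)\,\ve^{\frac13-\frac1{12}}\le1 .
\]
Thus $\|p\|_n$, $\cK$ and $\|u\|_0$ have upper bounds which do not depend on
$K$. By Theorem \ref{thm:slow}, so does $\|U\|_n$. We take $K$ to be this last
bound, enlarged if necessary to exceed $\|U(0)\|_n$, and then fix $\kappa$ and
$\ve_0$. The assumption $\|U\|_n\le2K$ improves to $\|U\|_n\le K$. Continuity and
the continuation criterion extend the solution and the bounds up to $t_\ve$.
Moser's inequalities convert the bounds on $p$ into bounds on $h$.
\end{proof}

We may decrease $\ve_0$ so that $t_\ve\ge\ve^{-1}\ge\delta^{-1}$. The next
theorem describes the solution on this time scale.

\begin{theorem}\label{thm:per}
Under the assumptions of Theorem \ref{thm:main}, let $v=u_1+iu_2$, and let
$L_{\rho_0}$ be the operator \eqref{L} with $\rho=1+\sigma h_0$. For
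$0\le t\le\ve^{-1}$ we have $\|h(t)-h_0\|_{m-3}\le C\ve$ and
\begin{subequations}
\begin{align}
\|h(t)-h_0\|_{m-2}+\|u(t)-e^{tJ/\tau}u_0\|_{m-2}&\le C(\ve+\delta t),\label{per}\\
\big\|v(t)-e^{-it/\tau}e^{-\frac i2\delta tL_{\rho_0}}v_0\big\|_{m-4}
&\le C\ve(1+\delta t).\label{schr}
\end{align}
\end{subequations}
\end{theorem}

\begin{proof}
Again we may take smooth data. On this interval $Y\le C$, so the first bound
follows from \eqref{slow}. For $K=p$ and $K=v$, the norms
$\|K^\flat-K\|_{m-2}$ and $\|K^\sharp-K\|_{m-2}$ are $O(\ve)$, by \eqref{poly}.
The right side of \eqref{nf1} is $O(\tau/\sigma^2)$ in $H^{m-2}$, which gives
\eqref{per}. By \eqref{nf2} and Lemma \ref{lem:com},
\[
\Big(\p_t+\frac i\tau+\frac{i\delta}2L_{\rho_0}\Big)v^\sharp
=\frac{i\delta}2\big(L_{\rho_0}v^\sharp-L_\rho v\big)
-\frac{\tau^2}2\cF(\cF_+^2+\cF_-^2)v .
\]
The right side is $O(\ve\delta)$ in $H^{m-4}$, because
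$\|\rho-\rho_0\|_{m-3}\le C\ve$ and $\tau^2/\sigma^3=\ve\delta$. The group
$e^{isL_{\rho_0}}$ is unitary in $L^2(\rho_0dx)$. By \eqref{ell} with $m$ in
place of $n$, it is uniformly bounded on $H^j$ for even $j\le m$, and by
interpolation on $H^{m-4}$. Duhamel's formula gives \eqref{schr}.
\end{proof}

\begin{remark}
The term $\delta t$ in \eqref{per} cannot be reduced by choosing another
$2\pi\tau$-periodic approximation. Take $h_0=0$ and $v_0=ae^{ix_1}$, $a\ne0$, so
that $L_{\rho_0}v_0=c_*^2v_0$. If $t$ is a multiple of $2\pi\tau$ and
$\delta t\le\min(1,c_*^{-2})$, then \eqref{schr} gives
$\|v(t)-v(0)\|_0\ge C^{-1}\delta t-C\ve$.
\end{remark}

For oceanic near-inertial oscillations, \cite{CT08} takes $\sigma=1$,
$\delta=0.1$ and a time unit of $10^5$ seconds. The time $\ln(\delta^{-1})$ is
then two to three days, against an observed persistence of about twenty. The
times $\delta^{-1}$ and $\ve^{-1}\ln(\ve^{-1})$ are about twelve and
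twenty-seven days. This comparison ignores the constants and is only indicative.

\subsection{Optimality of the time scale}

A geostrophic flow has velocity of order $\ve$, and near a saddle point it draws
the potential vorticity into filaments at that rate. This limits the time in
Theorem \ref{thm:main}.

\begin{theorem}\label{thm:sharp}
Let $n$ be an integer with $\frac m2+1\le n\le m-2$; the choice $n=m-2$ is always
allowed. There are $\ve_1,C_*>0$, depending only on $m,M_0,\alpha_0$ and $P$,
with the following property. For every $\sigma\le1$ and $\ve\le\ve_1$, there are
data in $\cD$ whose solution satisfies
\[
\|(h,u)(t)\|_n>\ve^{-1}\quad\text{at some time }\
t\le C_*\,\ve^{-1}\ln(\ve^{-1}).
\]
\end{theorem}

\begin{proof}
Let $\varphi=\cos x_1+\cos x_2$ and $x_*=(0,\pi)$. For small $a>0$, Proposition
\ref{prop:steady} provides a steady solution with
\[
\|\tilde h\|_m\le Ca,\qquad
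\|\tilde u-\Lambda\nabla^\perp\varphi\|_m\le Ca\Lambda,\qquad \Lambda:=a\ve .
\]
The matrix $\nabla\nabla^\perp\varphi$ is trace-free, with operator norm at most
$1$. At $x_*$ it is a symmetric matrix $M_*$ with eigenvalues $\pm1$. Define
$\eta$, $N$ and $T$ by
\[
\eta=\frac1{6m},\qquad N^\eta=\ve^{-3},\qquad e^{(1+\eta)\Lambda T}=N^{1-\eta}.
\]
Fix a smooth odd vector field $V$, supported in the unit disc, with nonzero
curl. Take
\[
h_0=\tilde h,\qquad u_0=\tilde u+aN^{1-m}V\big(N(x-x_*)\big).
\]
We fix $a$ so small that these data lie in $\cD$ and that the terms $Ca$ below
are at most $\eta/2$. Other constants may depend on $a$. Then
$T\le C_*\ve^{-1}\ln(\ve^{-1})$. Suppose that $\|(h,u)\|_n\le\ve^{-1}$ for as
long as the solution exists in $[0,T]$.

\smallskip
\emph{Step 1. The flow stays close to the steady flow.} As long as
$\frac12\le\rho\le2$, identity \eqref{rel} gives
$\frac d{dt}\cS\le2(1+Ca)\Lambda\cS$. Hence
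\begin{equation}\label{close}
\|(h-\tilde h,u-\tilde u)(t)\|_0\le CN^{-m}e^{(1+\eta)\Lambda t}\le CN^{1-m-\eta}.
\end{equation}
Since $n\ge4$, interpolation bounds the $H^3$ norm of this difference by
$CN^{-1}\ve^{-1}$. Its $W^{1,\infty}$ norm is thus at most $\ve^2$. So $\rho$
stays in $(\frac12,2)$ and the solution exists on $[0,T]$. Moreover
$|\nabla u|\le(1+\eta)\Lambda$ everywhere, and
\begin{equation}\label{hyp}
|\nabla u-\Lambda M_*|\le\eta\Lambda\quad\text{for }|x-x_*|\le N^{-\eta}.
\end{equation}

\smallskip
\emph{Step 2. A small disc becomes a thin filament.} Initially $h$ is even and
$u$ is odd about $x_*$. By uniqueness this persists, so $u(t,x_*)=0$. A
trajectory starting in the disc $|x-x_*|\le N^{-1}$ therefore stays within
$N^{-1}e^{(1+\eta)\Lambda T}=N^{-\eta}$ of $x_*$. Let $y$ be the difference of
two such trajectories, with components $y_\pm$ along the eigenvectors of $M_*$
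for $\pm1$. By \eqref{hyp},
\[
\frac d{dt}(y_-^2-y_+^2)\le-2(1-\eta)\Lambda|y|^2
\le-2(1-\eta)\Lambda(y_-^2-y_+^2).
\]
If $y_+(T)=0$, it follows that
\[
|y(T)|\le2N^{-1}e^{-(1-\eta)\Lambda T}\le\ell:=2N^{-2+3\eta}.
\]
So the image $\Sigma$ of the disc at time $T$ meets each line in the contracting
direction in a set of diameter at most $\ell$. Apply the one-dimensional Sobolev
inequality on unit segments of these lines. For every $g\in H^1$ we get
\begin{equation}\label{thin}
\int_\Sigma g^2\le C\ell\,\|g\|_0\|g\|_1 .
\end{equation}

\smallskip
\emph{Step 3. The filament carries the perturbation of $q$.} Let
$g:=(q-\tilde q)/\tau$. By \eqref{pv},
\[
(\p_t+u\cn)g=-\tau^{-1}(u-\tilde u)\cn\tilde q,\qquad
|\nabla\tilde q|_\infty\le C\sigma .
\]
Write $g=g_1+g_2$, where $g_1$ is transported and $g_2(0)=0$. Then $g_1(T)$ is
supported in $\Sigma$. Since $\int\rho g_1^2$ is conserved, $\|g_1(T)\|_0$ is
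comparable to $N^{1-m}$. By \eqref{close},
\[
\|g_2(T)\|_0\le\frac C\ve\int_0^T\|u-\tilde u\|_0\,dt
\le C\ve^{-2}N^{1-m-\eta}=C\ve N^{1-m}.
\]
At time $T$, therefore, $\|g\|_0$ and $\|g\|_{L^2(\Sigma)}$ are both comparable to
$N^{1-m}$, and \eqref{thin} gives $\|g\|_1\ge\|g\|_0/(C\ell)$. By interpolation,
and since $2(n-1)\ge m$,
\[
\|g\|_{n-1}\ge\frac{\|g\|_1^{n-1}}{\|g\|_0^{n-2}}
\ge C^{-1}N^{1-m+(2-3\eta)(n-1)}\ge C^{-1}N^{1/2}=C^{-1}\ve^{-9m}.
\]
On the other hand, $q-1=(\tau\zeta-\sigma h)/\rho$. Moser's inequalities give
$\|g\|_{n-1}\le C\ve^{-1}(1+\|(h,u)\|_n)\le C\ve^{-2}$. For small $\ve$ this is a
contradiction.
\end{proof}

\subsection{The ideal gas}

When the entropy $S$ varies, $q$ is no longer transported. We take $\sigma=1$,
so that $\tau=\ve=\delta$. In the variables $U=(p,u,S)$ of \cite{CT08}, with
$C_\gamma=\frac{\gamma-1}2>0$, the ideal gas equations read
\begin{subequations}\label{gas}
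\begin{align}
\p_tp+u\cn p+C_\gamma(1+p)\nc u&=0,\\
\p_tu+u\cn u+C_\gamma(1+p)e^S\nabla p&=\delta^{-1}Ju,\\
\p_tS+u\cn S&=0 .
\end{align}
\end{subequations}
The same local theory applies, with $1+p$ in place of $\rho$. The estimate in
\cite[Theorem 4.3]{CT08} bounds the solution in $H^{m-3}\subset H^3$ up to a
small multiple of $\ln(\delta^{-1})$. No such bound holds up to a large multiple.

\begin{theorem}\label{thm:gas}
Let $m>5$. There is $C_*=C_*(m,\gamma)$ with the following property. For every
$K$ and all sufficiently small $\delta$, there are smooth data with
$\|U_0\|_m\le C_*$ and $1+p_0\ge\frac14$ whose solution of \eqref{gas} satisfies
\[
\|U(t)\|_3>K\quad\text{at some time }\ t\le C_*\ln(\delta^{-1}).
\]
\end{theorem}

\begin{proof}
The system has the steady solution $\tilde U$ given by
\[
\tilde p=\tilde S=\tfrac12\sin x_1,\quad \tilde u=(0,\delta g),
\qquad\text{where }\ b:=1+\tilde p,\quad g:=C_\gamma be^{\tilde S}\tilde S' .
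\]
Here a prime denotes $d/dx_1$, and components are Cartesian. With
$\mu:=b^{1/C_\gamma}$, the linearized operator acts on $Z=(r,w,s)$ by
\[
\sL Z=-\delta g\,\p_2Z-
\begin{pmatrix}
C_\gamma b\mu^{-1}\nc(\mu w)\\
C_\gamma e^{\tilde S}\nabla(br)+(gs,\ \delta g'w_1)-\delta^{-1}Jw\\
\tilde S'w_1
\end{pmatrix}.
\]
Let $\Lambda^2:=\max g\tilde S'>0$, attained at $x_1=y$. Use the norm
\[
\|Z\|_*^2:=\int\mu\big(|r|^2+e^{-\tilde S}|w|^2+C_\gamma b|s|^2\big).
\]
The transport, acoustic and Coriolis terms are skew in this norm, so
\begin{equation}\label{num}
\re\langle\sL Z,Z\rangle_*=-2\re\int\mu C_\gamma b\tilde S'w_1\bar s
+O(\delta)\|Z\|_*^2\le(\Lambda+C\delta)\|Z\|_*^2 .
\end{equation}

This growth rate is almost attained. Let $N=\lceil\delta^{-2}\rceil$,
$\ell=\delta^{3/2}$ and $\psi=\chi\big((x_1-y)/\ell\big)e^{iNx_2}$, where $\chi$
is a fixed bump function. Define $Z$ by
\[
w=\mu^{-1}\nabla^\perp\psi,\qquad
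r=\frac{\psi}{\delta C_\gamma b\mu e^{\tilde S}},\qquad
s=-\frac{\tilde S'w_1}\Lambda,
\]
and rescale $\psi$ so that $\|Z\|_*=1$. Then $\|\psi\|_0\le C/N$,
$\|r\|_0\le C\delta$, $\|w_2\|_0\le C/(N\ell)$ and $\|Z\|_m\le CN^m$. We have
$\nc(\mu w)=0$. Since $Jw=\mu^{-1}\nabla\psi$, the pressure and Coriolis terms
cancel up to $O(|\psi|/\delta)$. On the support of $\psi$,
$g\tilde S'=\Lambda^2+O(\ell)$ and $N\delta g=N\delta g(y)+O(N\delta\ell)$.
Altogether,
\begin{equation}\label{quasi}
\|(\sL-\omega)Z\|_*\le C\delta^{1/2},\qquad \omega:=\Lambda-iN\delta g(y).
\end{equation}

Take $U_0=\tilde U+N^{-m}\re Z$, and define $T$ by $e^{\Lambda T}=N^{m-2}$. Then
$T\le C_*\ln(\delta^{-1})$. Suppose that $\|U\|_3\le K$ for as long as the
solution exists in $[0,T]$. The difference $V=U-\tilde U$ satisfies
\[
\|\p_tV-\sL V\|_0\le C_K\|V\|_{W^{1,\infty}}\|V\|_0
\le C_K\|V\|_{5/2}\|V\|_0\le C_K\|V\|_0^{7/6}.
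\]
Let $E=V-N^{-m}\re(e^{\omega t}Z)$. As long as $\|E\|_*\le N^{-m}e^{\Lambda t}$,
we have $\|V\|_*\le2N^{-m}e^{\Lambda t}\le2N^{-2}$. Then \eqref{num} and
\eqref{quasi} give
\[
\frac d{dt}\|E\|_*\le(\Lambda+C\delta)\|E\|_*+C_K\delta^{1/2}N^{-m}e^{\Lambda t}.
\]
Hence $\|E\|_*\le C_K\delta^{1/2}Te^{C\delta T}N^{-m}e^{\Lambda t}$, which is at
most $\frac12N^{-m}e^{\Lambda t}$ for small $\delta$. In particular $V$ stays
small in $W^{1,\infty}$, so the solution and this bound persist up to $T$.

The function $N^{-m}\re(e^{\omega T}Z)$ has norm $N^{-2}/\sqrt2$ and frequencies
$\pm N$ in $x_2$, whereas $\tilde U$ does not depend on $x_2$. Projecting on
these frequencies gives $\|U(T)\|_3\ge C^{-1}N^3N^{-2}$. For small $\delta$ this
exceeds $K$, a contradiction.
\end{proof}

\section{Appendix. A steady cellular flow}

We construct the steady solution used in Theorem \ref{thm:sharp}. The argument
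is bifurcation from a simple eigenvalue \cite{CR71}, arranged to be uniform in
$\tau$ and $\sigma$.

\begin{proposition}\label{prop:steady}
Let $\varphi=\cos x_1+\cos x_2$. There are $a_0,C>0$, depending only on $m$ and
$P$, such that for $0<a\le a_0$ and $0<\tau\le\sigma\le1$, the system
\eqref{sys} has a steady solution with
\[
\|\tilde h\|_m\le Ca,\qquad \|\tilde u-a\ve\nabla^\perp\varphi\|_m\le Ca^2\ve .
\]
Moreover, $\tilde h$ is even and $\tilde u$ is odd about $(0,\pi)$.
\end{proposition}

\begin{proof}
We drop the tildes and set $\rho u=\ve\nabla^\perp\psi$, which solves the mass
equation. Since $u\cn u=\frac12\nabla|u|^2-\zeta Ju$, the steady momentum
equation becomes
\begin{equation}\label{bern}
\nabla\Big(H(\rho)+\frac{\tau^2|\nabla\psi|^2}{2\rho^2}\Big)=\sigma q\nabla\psi .
\end{equation}

\emph{Step 1. Reduction to a scalar equation.} Define
$\varrho=\varrho(\sigma\psi)$ by $P(\varrho)=P(1)+\sigma\psi$. Then
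$\nabla H(\varrho)=\sigma\varrho^{-1}\nabla\psi$. So \eqref{bern} holds if, for
some constant $\nu$,
\begin{equation}\label{two}
H(\rho)+\frac{\tau^2|\nabla\psi|^2}{2\rho^2}=H(\varrho)-\frac{\nu\tau^2}2\psi^2,
\qquad q=\frac1\varrho-\nu\tau\ve\psi .
\end{equation}
Put $\rho=\varrho+\tau^2R$. The first equation reads
\[
R\int_0^1H'(\varrho+s\tau^2R)\,ds+\frac{|\nabla\psi|^2}{2(\varrho+\tau^2R)^2}
+\frac\nu2\psi^2=0 .
\]
Since $H'(1)>0$, for small $(\psi,\nabla\psi)$ it determines
$R=O(\psi^2+|\nabla\psi|^2)$ as a smooth function of $\psi$, $|\nabla\psi|^2$,
$\nu\in[0,2]$ and $(\tau,\sigma)\in[0,1]^2$. Since
$\zeta=\ve\nc(\rho^{-1}\nabla\psi)$, the second equation in \eqref{two} reads
\[
\nc(\rho^{-1}\nabla\psi)+\nu\rho\psi=\sigma R/\varrho .
\]
This has the form $(\Delta+\nu)\psi=\mathcal G(\psi;\nu,\tau,\sigma)$. The map
$\mathcal G$ is smooth from a neighborhood of $0$ in $H^{m+1}$ into $H^{m-1}$,
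is smooth in the parameters up to $\tau=0$ and $\sigma=0$, and vanishes to
second order at $\psi=0$.

\emph{Step 2. Solution.} We restrict to functions which are even in $x_1$, even
in $x_2$ and symmetric under $x_1\leftrightarrow x_2$. This class is preserved
by $\mathcal G$, and within it the kernel of $\Delta+1$ is spanned by $\varphi$.
Write $\psi=a(\varphi+\psi_1)$ with $\psi_1\perp\varphi$. The equation becomes
\[
(\Delta+\nu)(\varphi+\psi_1)
=a^{-1}\mathcal G\big(a(\varphi+\psi_1);\nu,\tau,\sigma\big).
\]
The right side is smooth in $a$ and vanishes at $a=0$. For $a=0$ we have the
solution $(\nu,\psi_1)=(1,0)$. The linearization there,
$(\dot\nu,\dot\psi)\mapsto\dot\nu\varphi+(\Delta+1)\dot\psi$, is an isomorphism
independent of $(\tau,\sigma)$. The implicit function theorem gives a solution
with $|\nu-1|+\|\psi_1\|_{m+1}\le Ca$, uniformly for $(\tau,\sigma)\in[0,1]^2$.
The bounds and the symmetry now follow from
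$h=\sigma^{-1}(\varrho-1)+\tau\ve R$ and $u=\ve\rho^{-1}\nabla^\perp\psi$.
\end{proof}

\end{document}
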